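\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[hmargin=2.5cm,vmargin=2.5cm]{geometry}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\bR}{\mathbb R}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bB}{\mathbb B}
\newcommand{\E}{\mathbf E}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\fD}{\mathfrak D}
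\newcommand{\sB}{\mathsf B}
\newcommand{\sE}{\mathsf E}
\newcommand{\sM}{\mathsf M}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sV}{\mathsf V}
\newcommand{\sd}{\mathsf d}
\newcommand{\ve}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}

\title[A sharp multivariate Berry--Esseen theorem]{A sharp multivariate Berry--Esseen theorem for time-dependent expanding dynamical systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the order of the worst-case error, over all convex sets, in the multivariate central limit theorem for time-dependent compositions of full-branch uniformly expanding maps. If the observables have H\"older norm at most $L$ and their sum has invertible covariance matrix $\Sigma_N$, the error is at most $CL(\tr\Sigma_N^{-1})^{1/2}$. The constant depends neither on the dimension nor on the number of summands, and no growth condition is imposed on the covariance. A matching lower bound holds for every prescribed covariance matrix.
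\end{abstract}

\maketitle

\section{Introduction}

The Berry--Esseen theorem bounds the error in the central limit theorem (CLT). For a sum of independent, uniformly bounded real random variables, the bound is a multiple of the reciprocal of the standard deviation. For a random vector $W$ in $\bR^d$, the corresponding error is
\[
d_c(\cL(W),\cN_d)=\sup_{\cK}|\mathbf P(W\in\cK)-\cN_d(\cK)|,
\]
where $\cN_d$ is the standard normal law and $\cK$ ranges over the convex Borel sets.

Suppose that $W=\sum_nY_n$ has independent centered summands and identity covariance. Bentkus \cite{Be03,Be05} bounded $d_c$ by $Cd^{1/4}\sum_n\E|Y_n|^3$; see \cite{Go91,Ra19} for proofs of bounds of this type by Stein's method. The factor $d^{1/4}$ was recently removed by Ling \cite{Li26}. Zhilova \cite{Zh26}, improving on \cite{FK20}, obtained the sharp fourth-moment bound $C(\sum_n\E|Y_n|^4)^{1/2}$. If $Y_n=\Sigma^{-1/2}X_n$ with $|X_n|\le L$, her bound is at most $CL(\tr\Sigma^{-1})^{1/2}$. Both \cite{Li26} and \cite{Zh26} use independence in an essential way. Bounds with larger powers of $d$ are available under local dependence \cite{Fa16} and, with logarithmic factors, for certain martingales \cite{Mart26}.

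We consider sums $S_N=\sum_{n<N}\varphi_n\circ T_n\circ\cdots\circ T_1$, where the maps $T_n$ are uniformly expanding and the observables $\varphi_n$ have H\"older norm at most $L$. For $d=1$, Dolgopyat and Hafouta \cite{DH24} proved the optimal rate $O(\operatorname{Var}(S_N)^{-1/2})$ without assumptions on the growth of the variance. Univariate Wasserstein bounds for related systems appear in \cite{HL26}, and multivariate bounds for regular test functions in \cite{Pe05,LS20}. For convex sets, Lepp\"anen \cite[Theorem 2.2]{Le24} proved a bound of order
\begin{equation}\label{eq:old}
d^{13/4}L^5\max\{N\lambda_{\min}^{-3/2}(\Sigma_N),\ \lambda_{\min}^{-1/2}(\Sigma_N)\},\qquad \Sigma_N=\Cov(S_N),\quad L\ge1.
\end{equation}
It requires two conditions, called (C1) and (C2) there, which compare the largest and smallest eigenvalues of the covariance matrices of sums over subintervals of time. Their constants also enter the bound.

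In the setting of \cite{Le24}, and without (C1) and (C2), we prove that
\[
d_c(\cL(\Sigma_N^{-1/2}S_N),\cN_d)\le CL\sqrt{\tr\Sigma_N^{-1}},
\]
where $C$ depends only on the regularity of the maps and of the initial density. We also show that, for every $d$, $L$ and $\Sigma_N$, this cannot be improved beyond the value of $C$. The worst-case error for these systems therefore has the same order as for independent summands. We do not attempt to compute $C$.

Several ingredients of the proof come from earlier work. The memory loss estimates are taken from \cite{Le24}, and the martingale decomposition is the one used for sequential systems in \cite{CR07}. Higher-order expansions of Stein's identity go back to Barbour \cite{Ba86}; see \cite{LA22} for dependent summands. Comparison with a law that has a Gaussian component and matching third moments is used in \cite{Zh20,CCKK19}. Direction-dependent smoothing is central to \cite{Li26,Zh26}, and Lemma \ref{lem:reduce} follows \cite{Li26}. What we add is an expansion whose terms are controlled by $\Sigma_N$ rather than by $N$, together with a pair of self-bounding inequalities for convex test functions. These inequalities replace the usual induction over partial sums, which is the source of (C1) and (C2).

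\subsection*{Organization and notation}
Section \ref{sec:results} contains the model, the results and a summary of the argument. Section \ref{sec:prelim} develops the decorrelation estimates, the smoothing inequalities and the expansion. The upper bound is proved in Section \ref{sec:proof} and the lower bound in Appendix \ref{sec:lower}.

We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_s$ for the spectral norm, and $\|\cdot\|_{\HS}$ and $\langle\cdot,\cdot\rangle$ for the Hilbert--Schmidt norm and inner product of tensors. The order on symmetric matrices is $\preceq$, and the identity matrix is $\mathrm I$. The letters $Z,Z'$ denote standard normal vectors independent of everything else, and
\[
\cG_{\sV}f(x)=\E f(x+\sV^{1/2}Z).
\]

\section{Setting and statement of main results}\label{sec:results}

\subsection{Time-dependent expanding maps}
The model is that of \cite{Le24}. Let $(M,\sd)$ be a metric space of diameter at most $1$, with a Borel probability measure $\lambda$. Each map $T_n:M\to M$, $n\ge1$, has a countable measurable partition whose elements it maps measurably and bijectively onto $M$. Put $\cT_{j,k}=T_k\circ\cdots\circ T_j$, $\cT_k=\cT_{1,k}$ and $\cT_0=\mathrm{id}$, and let $\cA(\cT_{j,k})$ be the partition into cylinders of $\cT_{j,k}$. Cylinders of measure zero are discarded. Fix $\alpha\in(0,1]$. For scalar or vector-valued $\psi$, let
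\[
|\psi|_\alpha=\sup_{x\ne y}\frac{|\psi(x)-\psi(y)|}{\sd(x,y)^\alpha},\qquad \|\psi\|_\alpha=\sup|\psi|+|\psi|_\alpha .
\]

\noindent\textbf{Assumptions (UE).} There are constants $p\ge1$, $\Lambda>1$, $K'\ge1$ and $K>0$ such that, for all $1\le j\le k$, $a\in\cA(\cT_{j,k})$ and $x,y\in a$:
\begin{itemize}
\item[(UE:1)] $\sd(\cT_{j,k}x,\cT_{j,k}y)\ge\Lambda\,\sd(x,y)$ if $k-j+1=p$;
\item[(UE:2)] $\sd(x,y)\le K'\sd(\cT_{j,k}x,\cT_{j,k}y)$ if $k-j+1<p$;
\item[(UE:3)] the density $\zeta_a^{(j,k)}=d(\cT_{j,k})_*(\lambda|_a)/d\lambda$ satisfies $|\log\zeta_a^{(j,k)}|_\alpha\le K$.
\end{itemize}

\subsection{Main results}
Let $\mu$ be a probability measure whose density $\rho$ satisfies $|\log\rho|_\alpha\le A$. Let $\varphi_n:M\to\bR^d$ satisfy
\begin{equation}\label{eq:obs}
\mu(\varphi_n\circ\cT_n)=0,\qquad\|\varphi_n\|_\alpha\le L\qquad(0\le n<N).
\end{equation}
Define
\[
S_N=\sum_{n=0}^{N-1}\varphi_n\circ\cT_n,\qquad\Sigma_N=\mu(S_NS_N^T),\qquad W_N=\Sigma_N^{-1/2}S_N .
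\]
A \emph{system constant} is a positive number that depends only on $\Lambda,p,K,K',\alpha,A$.

\begin{thm}\label{thm:main}
There is a system constant $C$ such that, whenever (UE:1--3) and \eqref{eq:obs} hold and $\Sigma_N$ is invertible,
\[
d_c(\cL(W_N),\cN_d)\le CL\sqrt{\tr\Sigma_N^{-1}}\le CL\sqrt{\frac d{\lambda_{\min}(\Sigma_N)}} .
\]
\end{thm}

\begin{thm}\label{thm:lower}
Let every $T_n$ be the one-sided full shift on three symbols, and let $\mu=\lambda$ be the uniform Bernoulli measure. There is an absolute constant $c>0$ with the following property. For every $d\ge1$, every $L>0$, every positive definite $d\times d$ matrix $\Sigma$ and all sufficiently large $N$, there are observables satisfying \eqref{eq:obs} with $\alpha=1$ such that $\Sigma_N=\Sigma$ and
\[
d_c(\cL(W_N),\cN_d)\ge c\min\bigl\{1,\ L\sqrt{\tr\Sigma^{-1}}\bigr\}.
\]
\end{thm}

\begin{remark}
For fixed $d$, Theorem \ref{thm:main} gives the CLT with a rate as soon as $\lambda_{\min}(\Sigma_N)\to\infty$, however slowly and whatever the other eigenvalues do. By contrast, \eqref{eq:old} tends to zero only if $N^{-2/3}\lambda_{\min}(\Sigma_N)\to\infty$. If each coordinate of $\varphi_n$ has H\"older norm at most $1$ and $\Sigma_N\succeq cN\,\mathrm I$, the theorem gives $d_c=O(d/\sqrt N)$. This order is already optimal for i.i.d.\ vectors with bounded coordinates \cite[Theorem 1.4]{Zh26}.
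\end{remark}

\subsection{Random dynamical systems}
Since Theorem \ref{thm:main} holds for each sequence of maps, it has the following immediate consequence.

\begin{cor}
Let $(T_n)$ be a random sequence that almost surely satisfies (UE:1--3) with nonrandom constants. Let $\varphi_n=\varphi-\mu(\varphi\circ\cT_n)$, where $\|\varphi\|_\alpha<\infty$. If $N^{-1}\Sigma_N$ converges almost surely to a positive definite matrix $\Sigma_\infty$, then almost surely
\[
\limsup_{N\to\infty}\sqrt N\,d_c(\cL(W_N),\cN_d)\le C\|\varphi\|_\alpha\sqrt{\tr\Sigma_\infty^{-1}} .
\]
\end{cor}

For the strongly mixing random systems of \cite[Theorem 2.4]{Le24}, the convergence of $N^{-1}\Sigma_N$ is verified in the proof of that theorem, which gives the rate $O(d^{13/4}N^{-1/2})$.

\subsection{Overview of the proof of Theorem \ref{thm:main}}
Write $W=W_N$.

\smallskip\noindent\emph{Step 1: Convex test functions.} It suffices to bound the error $\fD$ over bounded differences of convex functions that are Lipschitz in a suitable anisotropic norm. We also track a quantity $\Gamma$ that controls the expected Hessian at $W$ of such a convex function after smoothing. The Hessian is positive semidefinite, so one weighted trace controls it in all directions at once.

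\smallskip\noindent\emph{Step 2: Expansion.} We expand $\E[W\cdot\nabla f(W)]$ with a fifth-order remainder by changing one symbol of the itinerary at a time. The vectors that appear are bounded and depend on finitely many symbols. Their second moments are controlled by the covariance of $W$.

\smallskip\noindent\emph{Step 3: Interpolation.} We evolve the test function by an Ornstein--Uhlenbeck flow. For a short initial time the driving noise has jumps, chosen to cancel the main part of the third-order term. The remaining terms are small multiples of $\Gamma+\fD$, up to errors of the desired order. Applying this to two kinds of test functions gives an inequality that can be solved for $\Gamma+\fD$.

\section{Preliminaries}\label{sec:prelim}

In Sections \ref{sec:prelim} and \ref{sec:proof}, the letters $C$, $c$ and $\theta\in(0,1)$ denote system constants that may change from line to line. Constants implied by $O(\cdot)$ are also system constants.

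\subsection{Decorrelation in symbolic coordinates}
Let $\cP_{j,k}$ be the transfer operator of $\cT_{j,k}$ with respect to $\lambda$. We use the following facts from \cite[Lemma A.1 and Theorem 3.1]{Le24}. For $\psi>0$, $a\in\cA(\cT_{j,k})$, and real $g$ with $\lambda(g)=0$,
\begin{gather}
\max\{|\log\cP_{j,k}\psi|_\alpha,\ |\log\cP_{j,k}(\psi\mathbf 1_a)|_\alpha\}\le K+(K')^\alpha|\log\psi|_\alpha,\label{eq:cone}\\
\|\cP_{j,k}g\|_\alpha\le C\theta^{k-j+1}|g|_\alpha.\label{eq:loss}
\end{gather}
In particular, the densities $\rho_n=\cP_{1,n}\rho$, with $\rho_0=\rho$, satisfy $\|\rho_n\|_\alpha+\|1/\rho_n\|_\alpha\le C$.

Let $x$ have law $\mu$ and put $x_n=\cT_nx$. For $0\le n<N$, let $\omega_n$ be the element of $\cA(T_{n+1})$ that contains $x_n$. Put $\omega_N=x_N$, and let $\omega_n$ be a fixed dummy symbol for all other $n\in\bZ$. Since all branches are onto, $x\mapsto\omega$ identifies $M$, up to a null set, with a product space. We denote the law of $\omega$ by $\mu$ as well. For $0\le n\le N$, the point $x_n$ and the sequence $(\omega_k)_{k\ge n}$ determine each other. By (UE:1--2), changing $\omega$ outside $[n,n+s)$ moves $x_n$ by at most $C\theta^s$.

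Intervals are finite intervals of $\bZ$. For $I=[i,j]$ put $I^s=[i-s,j+s]$, and let $|I|$ be the cardinality of $I$. We write $\omega_I$ for the restriction of $\omega$ to $I$, and $\omega'_I\omega$ for the sequence equal to $\omega'$ on $I$ and to $\omega$ elsewhere. In expectations, $\omega,\omega',\omega''$ are independent with law $\mu$. Define the swap
\[
\sigma_I(\omega,\omega')=(\omega'_I\omega,\ \omega_I\omega').
\]
For $J\subset I$, consider the conditional law of $\omega_J$ given $\omega_{I^c}$. Let $\pi_{J,I}(\omega',\omega)$ be its density at $\omega'_J$ with respect to the unconditional law of $\omega_J$.

\begin{lem}\label{lem:gibbs}
Let $J\subset I$ be intervals and $s,t\ge0$.
\begin{itemize}
\item[(a)] There is a function $R_I(\omega,\omega')$ with $|\log R_I|\le C$ such that $\E\Psi=\E[R_I\cdot\Psi\circ\sigma_I]$ for all bounded $\Psi(\omega,\omega')$. In particular, the law of $\omega'_I\omega$ is at most $C\mu$.
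\item[(b)] We have $|\log\pi_{J,I}|\le C$. Changing $\omega$ outside $I^s$ changes $R_I(\omega,\omega')$ and $\pi_{J,I}(\omega',\omega)$ by at most $C\theta^s$.
\item[(c)] Almost surely, $|\pi_{J,J^t}-1|\le C\theta^t$.
\item[(d)] If $G_J$ is a square integrable matrix-valued function of $\omega_J$, for finitely many intervals $J$ with $|J|=m$, then
\[
\E\Bigl\|\sum_J(G_J-\E G_J)\Bigr\|_{\HS}^2\le Cm\sum_J\E\|G_J\|_{\HS}^2 .
\]
\end{itemize}
\end{lem}

\begin{proof}
With respect to the product of the counting measures and $\lambda$, the density of $\omega$ is $e^U$. Here $U=\sum_{n=-1}^{N-1}U^n$, with $U^{-1}=\log\rho(x_0)$ and $U^n=\log\zeta^{(n+1,n+1)}_{\omega_n}(x_{n+1})$ for $n\ge0$. The function $U^n$ depends only on $(\omega_k)_{k\ge n}$, and changing $\omega$ outside $[n,n+s]$ changes it by $O(\theta^s)$. For $I=[i,j]$ put
\[
U_I(\omega',\omega)=U(\omega'_I\omega)-U(\omega)=\sum_{n\le j}\bigl[U^n(\omega'_I\omega)-U^n(\omega)\bigr].
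\]
Suppose that $\tilde\omega=\omega$ on $I^s$. If $i-s\le n\le j$, replacing $\omega$ by $\tilde\omega$ changes the $n$th bracket by $O(\theta^{j+s-n})$. If $n<i-s$, the bracket is $O(\theta^{i-n})$ for both sequences. Hence
\begin{equation}\label{eq:UI}
|U_I(\omega',\omega)-U_I(\omega',\tilde\omega)|\le C\theta^s .
\end{equation}

The swap preserves the product reference measure, so the identity in (a) holds with
\[
\log R_I=U_I(\omega',\omega)-U_I(\omega',\omega_I\omega').
\]
This is bounded by \eqref{eq:UI} with $s=0$. Its second term depends on $\omega$ only through $\omega_I$, so \eqref{eq:UI} also gives the claim about $R_I$ in (b).

The conditional density of the symbols in $I$, given $\omega_{I^c}$, is proportional to $e^{U_I(\cdot,\omega)}$. By \eqref{eq:UI}, two conditions that agree on $I^s\setminus I$ give densities with ratio $e^{O(\theta^s)}$. The same then holds for their marginals on $J$. For $s=0$ this applies to any two conditions, and averaging over one of them gives $|\log\pi_{J,I}|\le C$. This proves (b).

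Let $0<n\le n+t\le N$. By \eqref{eq:cone} and \eqref{eq:loss}, the density of $x_{n+t}$ given $(\omega_k)_{k<n}$ is $\rho_{n+t}\,e^{O(\theta^t)}$. So the joint law of $(\omega_k)_{k<n}$ and $(\omega_k)_{k\ge n+t}$ has density $e^{O(\theta^t)}$ with respect to the product of its marginals. For other $n$ this is trivial. Applying it on both sides of $J$ gives (c). It also bounds $|\E\langle G_J-\E G_J,G_{J'}-\E G_{J'}\rangle|$ by $C\theta^t\,\E\|G_J\|_{\HS}\,\E\|G_{J'}\|_{\HS}$ when $t$ sites separate $J$ from $J'$. For overlapping intervals we use the Cauchy--Schwarz inequality. Summing gives (d).
\end{proof}

The next lemma expresses a covariance through changes of a single symbol. Write $\omega^{(n)}=\omega''_{\{n\}}\omega$.

\begin{lem}\label{lem:cov}
Let $J$ be an interval. There are finitely many pairs $(w,\omega^*)$, indexed by $t,s\ge0$ and $n\in J^t$, such that
\[
\Cov(G,F)=\sum_{t,s,n}\E\bigl[w\,G(\omega^*_J)\,\bigl(F(\omega^{(n)})-F(\omega)\bigr)\bigr]
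\]
for all bounded $G=G(\omega_J)$ and $F=F(\omega)$. The weight $w$ is a function of $(\omega_{J^{t+s}},\omega',\omega'')$ with $|w|\le C\theta^{\max\{t,s\}}$. The sequence $\omega^*$ has law at most $C\mu$, and $\omega^*_J$ is a function of $(\omega_J,\omega',\omega'')$.
\end{lem}

\begin{proof}
Let $\E_t$ be the conditional expectation given the symbols outside $J^t$. Telescoping gives the finite sum
\[
\Cov(G,F)=\E[G(F-\E_0F)]+\sum_{t\ge1}\E[(\E_{t-1}G-\E G)(F-\E_tF)].
\]
Fix $t\ge1$ and put $I=J^t$. The $t$th term equals
\[
\E\bigl[(\pi_{J,J^{t-1}}(\omega',\omega)-1)\,\pi_{I,I}(\omega'',\omega)\,G(\omega'_J)\,\bigl(F(\omega)-F(\omega''_I\omega)\bigr)\bigr].
\]
The term $t=0$ has the same form, with the first factor omitted and with $G(\omega_J)$ in place of $G(\omega'_J)$. With $I_n=I\cap(-\infty,n)$,
\[
F(\omega)-F(\omega''_I\omega)=\sum_{n\in I}\bigl[F(\omega''_{I_n}\omega)-F(\omega''_{I_n\cup\{n\}}\omega)\bigr].
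\]
In the $n$th summand, apply Lemma \ref{lem:gibbs}(a) to the swap of $\omega$ and $\omega''$ on $I_n$. The bracket becomes $F(\omega)-F(\omega^{(n)})$. The function $G$ is then evaluated at $\omega^*=\omega'$ if $t\ge1$, and at $\omega^*=\omega''_{I_n}\omega$ if $t=0$.

Let $-\tilde w$ be the product of $R_{I_n}$ and the transformed factors involving $\pi$. By Lemma \ref{lem:gibbs}, $|\tilde w|\le C\theta^t$, and changing $\omega$ outside $J^{t+s}$ changes $\tilde w$ by $O(\theta^s)$. Take the weights $w$ to be the successive increments in $s$ of $\E[\tilde w\mid\omega_{J^{t+s}},\omega',\omega'']$, the first being the value at $s=0$.
\end{proof}

\subsection{Smoothing with convex functions}\label{sec:smooth}
Fix an orthonormal basis of $\bR^d$ and a number $\ve>0$; both will be chosen in Section \ref{sec:proof}. In this basis, put
\[
\sV=\ve^2\diag(i^{-7/8})_{i=1}^d,\qquad\sE=\ve\diag(i^{-1/3})_{i=1}^d .
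\]
Since $\sum_ii^{-13/12}<\infty$,
\begin{equation}\label{eq:VE}
\|\sV^{1/2}\sE^{-1}\|_s\le1,\qquad\|\sV\sE^{-1}\|_{\HS}\le C\ve .
\end{equation}
Let $\cU$ be the class of convex functions $u:\bR^d\to\bR$ with $|u(x)-u(y)|\le|\sE^{-1}(x-y)|$. If $u\in\cU$, $0\le a\le1$ and $\xi$ is an integrable random vector, then $x\mapsto\E u(ax+\xi)$ belongs to $\cU$. Define the finite quantities
\begin{align*}
\fD&=\sup\{|\E h(W)-\E h(Z)|:\ h=u_1-u_2,\ u_1,u_2\in\cU,\ |h|\le1\},\\
\Gamma&=\sup_{u\in\cU}\E\bigl[\cG_{9\sV}u(W)-\cG_{4\sV}u(W)\bigr].
\end{align*}

\begin{lem}\label{lem:hess}
Let $u\in\cU$ and $H=\sV^{1/2}(\nabla^2\cG_{\sV}u)\sV^{1/2}\succeq0$. For all $x\in\bR^d$, $a>0$ and $0\le b\le9$:
\begin{itemize}
\item[(a)] $\|H(x)\|_{\HS}\le1$;
\item[(b)] $\E\tr H(x+Z)\le C\ve$ and $0\le\cG_{a^2\mathrm I}(\cG_{b\sV}u-u)\le C\ve/a$;
\item[(c)] $\E\tr H(x+W)\le\Gamma$ and $0\le\E[\cG_{4\sV}u(W)-u(W)]\le2\Gamma$.
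\end{itemize}
\end{lem}

\begin{proof}
We have $H(x)=\E[Z\otimes\sV^{1/2}\nabla u(x+\sV^{1/2}Z)]$, so (a) follows from Bessel's inequality and \eqref{eq:VE}. For any $\tilde u\in\cU$, Gaussian integration by parts gives
\[
0\le\tr(\sV\nabla^2\cG_{a^2\mathrm I}\tilde u(x))=a^{-1}\E[\sV Z\cdot\nabla\tilde u(x+aZ)]\le a^{-1}\E|\sE^{-1}\sV Z|\le C\ve/a .
\]
This implies (b), because $\partial_b\cG_{b\sV}u=\frac12\tr(\sV\nabla^2\cG_{b\sV}u)$.

For (c) we may take $x=0$. The function $\phi(a)=\E u(W+a\sV^{1/2}Z)$ is even and convex, and $\phi(3)-\phi(2)\le\Gamma$. Hence $\E\tr H(W)=\phi'(1)\le\Gamma$ and $0\le\phi(2)-\phi(0)\le2\Gamma$.
\end{proof}

\begin{lem}\label{lem:reduce}
We have $d_c(\cL(W),\cN_d)\le\fD+C\ve$.
\end{lem}

\begin{proof}
Let $\bB$ be the closed unit ball, and write $\cK\ominus F=\{x:x+F\subset\cK\}$. By \cite{Ba93,Be03} (see \cite[Lemma 3.5]{Le24}), for convex $\cK\subset\bR^n$ the sets $(\cK+r\bB)\setminus\cK$ and $\cK\setminus(\cK\ominus r\bB)$ have $\cN_n$-measure at most $4n^{1/4}r$. By Fubini's theorem, the same bound holds in $\bR^d$ when $\bB$ is replaced by the unit ball of an $n$-dimensional subspace.

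Let $\bB_l$ be the unit ball in the coordinates $2^l\le i<2^{l+1}$. Then $\sE\bB\subset\sum_l\ve2^{-l/3}\bB_l$. Adding these balls one at a time, or eroding by them one at a time, gives
\[
\cN_d(\cK+\sE\bB)-\cN_d(\cK\ominus\sE\bB)\le8\ve\sum_{l\ge0}2^{l/4-l/3}\le C\ve .
\]

For nonempty convex $\cK$, let $u(x)=\operatorname{dist}(\sE^{-1}x,\sE^{-1}\cK)$ and $h_{\cK}=\max\{u,1\}-u$. Let $h_\emptyset=0$. Then $h_\cK$ is admissible in the definition of $\fD$, and $\mathbf 1_\cK\le h_\cK\le\mathbf 1_{\cK+\sE\bB}$. The claim follows from $h_{\cK\ominus\sE\bB}\le\mathbf 1_\cK\le h_\cK$.
\end{proof}

We also need the standard formulas for the Hermite tensors $\mathrm{He}_k$. For a $k$-tensor $\sM$ and bounded $g$,
\begin{equation}\label{eq:hermite}
\begin{gathered}
\langle\sM,\nabla^k\cG_{s\mathrm I}g(x)\rangle=s^{-k/2}\,\E[\langle\sM,\mathrm{He}_k(Z')\rangle\,g(x+\sqrt sZ')],\\
\E\langle\sM,\mathrm{He}_k(Z')\rangle^2\le k!\,\|\sM\|_{\HS}^2 .
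\end{gathered}
\end{equation}

\subsection{An expansion of $\E[W\cdot\nabla f(W)]$}
Put $\|v\|_*=L^{-1}|\Sigma_N^{1/2}v|$. We first split $W$ into local pieces. Let
\[
D_n=\E[W|x_n]-\E[W|x_{n+1}]\quad(0\le n<N),\qquad D_N=\E[W|x_N].
\]
These are reverse martingale differences with sum $W$, so $\sum_n\E D_nD_n^T=\mathrm I$. For an interval $J$, put $Q_J=\sum_{n\in J\cap[0,N]}\E D_nD_n^T$. Then
\begin{equation}\label{eq:frame}
\sum_{|J|=m}Q_J=m\,\mathrm I .
\end{equation}

Let $g_n=\rho_n^{-1}\sum_{k<n}\cP_{k+1,n}(\rho_k\varphi_k)$. Applying \eqref{eq:loss} to $\rho_k\,e\cdot\varphi_k$ for every unit vector $e$ gives $\|g_n\|_\alpha\le CL$. Moreover,
\[
\Sigma_N^{1/2}D_n=\varphi_n(x_n)+g_n(x_n)-g_{n+1}(x_{n+1})\quad(n<N),\qquad\Sigma_N^{1/2}D_N=g_N(x_N).
\]
Hence $\|D_n\|_*\le C$, and changing $\omega$ outside $[n,n+s]$ changes $D_n$ by $O(\theta^s)$ in $\|\cdot\|_*$. For $J=[n,j]\subset[0,N]$, define
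\[
Y_J=\E[D_n|\omega_{[n,j]}]-\E[D_n|\omega_{[n,j-1]}],
\]
where the second term is $\E D_n=0$ if $j=n$. Put $Y_J=0$ for all other $J$. Then $Y_J$ is a function of $\omega_J$. By the above and the orthogonality of martingale increments,
\begin{equation}\label{eq:pieces}
W=\sum_JY_J,\qquad\|Y_J\|_*\le C\theta^{|J|},\qquad\E Y_JY_J^T\preceq Q_J .
\end{equation}

\begin{defn}\label{def:form}
A \emph{$k$-form} is a functional on smooth functions given by a finite sum over intervals,
\[
\cF(f)=\sum_J\E\,\nabla^kf(W+y_J)[v_{J,1},\dots,v_{J,k}],
\]
with the following properties. The tuple $(y_J,v_{J,1},\dots,v_{J,k})$ is a function of $\omega_J$ and of an auxiliary random variable independent of $\omega$. Each vector $v$ of the tuple satisfies
\[
\|v\|_*\le C,\qquad\E vv^T\preceq C|J|^CQ_J,
\]
and the last one also satisfies $\|v_{J,k}\|_*\le Ce^{-c|J|}$. The \emph{mean tensor} of $\cF$ is $\sum_J\E\,v_{J,1}\otimes\cdots\otimes v_{J,k}$.
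\end{defn}

Since $\nabla^kf$ is symmetric, it is enough that one of the $v_{J,i}$ obeys the exponential bound. A sum with at most $C|J|^C$ terms of this kind for each $J$ is also a $k$-form. Indeed, we may select one of the terms uniformly at random and multiply its last vector by the number of terms.

\begin{lem}\label{lem:step}
If $\cF$ is a $k$-form with mean tensor $\sM$, then
\[
\cF(f)=\langle\sM,\E\nabla^kf(W)\rangle+\cF'(f),
\]
where $\cF'$ is a $(k+1)$-form. Its constants depend only on $k$, the system and the constants of $\cF$.
\end{lem}

\begin{proof}
Let $\tau$ be uniform on $[0,1]$ and independent of everything else. Replacing $y_J$ by $0$ in $\cF$ produces the error
\[
\sum_J\E\,\nabla^{k+1}f(W+\tau y_J)[v_{J,1},\dots,v_{J,k},y_J],
\]
which is a $(k+1)$-form. It remains to treat the covariance of $G=v_{J,1}\otimes\cdots\otimes v_{J,k}$ and $F=\nabla^kf(W)$. We condition on the auxiliary variable and apply Lemma \ref{lem:cov} to each entry.

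By \eqref{eq:pieces}, $W(\omega^{(n)})-W(\omega)=\sum_{l\ge1}\eta_l$, where
\[
\eta_l=\sum_{I\ni n,\ |I|=l}\bigl(Y_I(\omega^{(n)})-Y_I(\omega)\bigr).
\]
This vector is a function of $\omega_{[n-l,n+l]}$ and $\omega''$. By \eqref{eq:pieces} and Lemma \ref{lem:gibbs}(a),
\[
\|\eta_l\|_*\le Cl\theta^l,\qquad\E\eta_l\eta_l^T\preceq Cl^2Q_{[n-l,n+l]} .
\]
Put $y_l=\eta_1+\dots+\eta_{l-1}+\tau\eta_l$, so that $\|y_l\|_*\le C$. Adding the $\eta_l$ one at a time, we find that the covariance equals
\[
\sum_{t,s,n,l}\E\,\nabla^{k+1}f(W+y_l)[v^*_{J,1},\dots,v^*_{J,k-1},\ wv^*_{J,k},\ \eta_l].
\]
The star indicates evaluation at $\omega^*$.

Assign the term indexed by $(J,t,s,n,l)$ to the interval $J'=J^{t+s+l}$. At most $|J'|^4$ terms are assigned to each $J'$. The vectors of such a term depend on $\omega$ only through $\omega_{J'}$. They satisfy the bounds of Definition \ref{def:form}, because $\omega^*$ has law at most $C\mu$. Finally,
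\[
\|wv^*_{J,k}\|_*\le Ce^{-c(|J|+t+s)},\qquad\|\eta_l\|_*\le Ce^{-cl},
\]
and $|J'|=|J|+2(t+s+l)$. So one of these two vectors has norm at most $Ce^{-c|J'|}$.
\end{proof}

\begin{prop}\label{prop:expansion}
There are $k$-forms $\cF_k$, $k=3,4,5$, with mean tensors $\sM_k$, such that for all smooth $f$,
\[
\E[W\cdot\nabla f(W)]=\E\Delta f(W)+\langle\sM_3,\E\nabla^3f(W)\rangle+\langle\sM_4,\E\nabla^4f(W)\rangle+\cF_5(f).
\]
\end{prop}

\begin{proof}
By \eqref{eq:pieces}, the left side is a $1$-form whose mean tensor is $\E W=0$. Apply Lemma \ref{lem:step} four times. Taking $f$ quadratic shows that the second-order term is $\E\Delta f(W)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{Choice of the smoothing}
Let $C_0$ be a system constant that bounds the $\|\cdot\|_*$-norms of all the vectors in $\cF_3,\cF_4,\cF_5$. Put
\[
\sB=C_0L\Sigma_N^{-1/2},\qquad\kappa=\|\sB\|_{\HS}=C_0L\sqrt{\tr\Sigma_N^{-1}} .
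\]
We rescale $\|\cdot\|_*$ so that $\|v\|_*=|\sB^{-1}v|$. All the vectors then satisfy $\|v\|_*\le1$ and $|v|\le\kappa$.

Let $\ve=\kappa/\delta$, where $\delta\in(0,1)$ is a small system constant to be fixed at the end. Until then, no other constant depends on $\delta$. We will show that $\fD\le C\ve$, which proves the theorem by Lemma \ref{lem:reduce}. We may assume $\ve\le1/4$, since otherwise $d_c\le4\ve$.

Let $\nu^k_m$ be the sum, over $|J|=m$, of the laws of the tuples $(y,v_1,\dots,v_k)$ of $\cF_k$. We fix a system constant $c_0>0$ such that $\|v_k\|_*^{7/8}\le Ce^{-c_0m}$ almost everywhere. Note that $|v|^4\le\|v\|_*^2|\sB v|^2$. Together with \eqref{eq:frame}, this gives
\begin{equation}\label{eq:moments}
\begin{gathered}
\int v_iv_i^T\,d\nu^k_m\preceq Cm^C\,\mathrm I,\qquad\int|v_i|^4\,d\nu^k_m\le Cm^C\kappa^2,\\
\int|v_k|^4\,d\nu^k_m\le Ce^{-cm}\kappa^2 .
\end{gathered}
\end{equation}
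By H\"older's inequality, $\|\sM_4\|_{\HS}\le C\kappa^2$. If $\mathsf S$ is a $3$-tensor with $\|\mathsf S\|_{\HS}=1$, then $\int\|\mathsf S[v_1,\cdot,\cdot]\|_{\HS}^2\,d\nu^3_m\le Cm^C$. Therefore
\begin{equation}\label{eq:third}
\sum_m\int|\mathsf S[v_1,v_2,v_3]|\,d\nu^3_m\le\sum_mCm^C\Bigl(\int|v_2|^2|v_3|^2\,d\nu^3_m\Bigr)^{1/2}\le C\kappa .
\end{equation}
In particular, $\|\sM_3\|_{\HS}\le C\kappa$.

We now sort the tuples by size. For $j\ge0$, put $r_j=2^{-j}\kappa$, and let $\nu^k_{j,m}$ be the restriction of $\nu^k_m$ to $\{r_{j+1}<\max_i|v_i|\le r_j\}$. Let
\[
\sQ_{j,m}=\sum_{k=3}^5\sum_{i=1}^k\int v_iv_i^T\,d\nu^k_{j,m}.
\]
Writing $|\nu|$ for the total mass of $\nu$, we get from \eqref{eq:moments}
\begin{equation}\label{eq:mass}
|\nu^k_{j,m}|\le Cm^C\kappa^{-2}16^j,\qquad\|\sQ_{j,m}\|_s\le Cm^C,\qquad\tr\sQ_{j,m}\le Cm^C4^j .
\end{equation}
So the Schatten $8/7$-norm of $\sQ_{j,m}$ is at most $\|\sQ_{j,m}\|_s^{1/8}(\tr\sQ_{j,m})^{7/8}\le Cm^C2^{7j/4}$. For a large enough system constant $C_1$, the matrix
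\[
\mathsf T=\kappa^{1/4}\sB^{7/4}+\kappa^2\sum_{j,m}m^{-C_1}2^{-15j/8}\sQ_{j,m}
\]
therefore has Schatten $8/7$-norm at most $C\kappa^2$. Its $i$th largest eigenvalue is then at most $C\kappa^2i^{-7/8}$.

We take the basis of Section \ref{sec:smooth} to consist of eigenvectors of $\mathsf T$, in order of decreasing eigenvalues. Then $\mathsf T\preceq C\delta^2\sV$. This has two consequences:
\begin{gather}
\|\sV^{-1/2}\sQ_{j,m}\sV^{-1/2}\|_s\le Cm^C\ve^{-2}2^{15j/8},\label{eq:dom}\\
|\sV^{-1/2}v|\le C\delta\,(|v|/\kappa)^{1/8}\|v\|_*^{7/8}\qquad(v\in\bR^d).\label{eq:short}
\end{gather}
For the second we used H\"older's inequality in the form $v^T\sB^{-7/4}v\le|v|^{1/4}\|v\|_*^{7/4}$. For small $\delta$, all the shifts $y$ in $\cF_5$ satisfy $|\sV^{-1/2}y|\le1$.

\subsection{Estimates on blocks}
Let $3\le k\le5$, and consider a finite sum
\[
\cF(f)=\sum_{|J|=m}\E\,\nabla^kf(W+y_J)[v_{J,1},\dots,v_{J,k}],
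\]
whose $J$th tuple is a function of $\omega_J$ and an independent auxiliary variable. Let $\nu$ be the sum of the laws of the tuples, restricted to $(v_1,\dots,v_k)\ne0$. We call $\cF$ a \emph{$(j,m)$-block} if
\[
|\nu|\le Cm^C\kappa^{-2}16^j,\qquad\int v_iv_i^T\,d\nu\preceq\sQ_{j,m},
\]
and, $\nu$-almost everywhere,
\[
|v_i|\le3r_j,\qquad\|v_i\|_*\le3,\qquad|\sV^{-1/2}y|\le1 .
\]
We call the block \emph{free} if its tuples do not depend on $\omega$.

The form $\cF_5$ is a sum of blocks, one for each $(j,m)$. For $k=3,4$, the functional $\langle\sM_k,\E\nabla^kf(W)\rangle$ is a sum of free blocks. To see this, set $y_J=0$ and evaluate the tuples of $\cF_k$ at an independent copy of $\omega$.

\begin{lem}\label{lem:block}
Let $\cF$ be a $(j,m)$-block with $\|v_k\|_*\le\beta$. Let $f=\cG_{4\sV+s\mathrm I}u$, where $u\in\cU$ and $s>0$. Then
\[
|\cF(f)|\le Cm^C\ve^{-2}2^{31j/16}(\Gamma+\kappa)\,\vartheta,\qquad\vartheta=\min\{\beta^{7/8},(r_j/\sqrt s)^{k-2}\}.
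\]
For a free block, the same holds with $W$ replaced by $Z$ and $\Gamma$ replaced by $\ve$.
\end{lem}

\begin{proof}
Put $\sV_s=3\sV+s\mathrm I$ and $a_i=\sV^{-1/2}v_i$, and let $H$ be as in Lemma \ref{lem:hess}. Define
\[
\Theta(z)=\partial_{v_3}\cdots\partial_{v_k}\exp\bigl(z\cdot\sV_s^{-1/2}y-\tfrac12|\sV_s^{-1/2}y|^2\bigr),
\]
where the derivatives act on $y$. Moving the shift and $k-2$ derivatives onto the Gaussian density gives
\[
\nabla^kf(x+y)[v_1,\dots,v_k]=\E\bigl[\Theta(Z')\,a_1^TH(x+\sV_s^{1/2}Z')\,a_2\bigr].
\]
The function $\Theta(z)$ is the above exponential times a Hermite polynomial in $z-\sV_s^{-1/2}y$, which is multilinear in the vectors $\sV_s^{-1/2}v_i$. Since $|\sV_s^{-1/2}y|\le1$, it follows that
\begin{equation}\label{eq:Theta}
(\E|\Theta(Z')|^{34})^{1/34}\le C\prod_{i=3}^k|\sV_s^{-1/2}v_i|\le C\vartheta .
\end{equation}
In the last step we used $|\sV_s^{-1/2}v_i|\le\min\{|a_i|,|v_i|/\sqrt s\}$ and \eqref{eq:short}.

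Let $G_J(\omega_J,z)$ be the expectation, over the auxiliary variable, of $\Theta(z)a_1a_2^T$ for the $J$th tuple. Put $G=\sum_JG_J$ and $\bar G(z)=\E G(\omega,z)=\int\Theta(z)a_1a_2^T\,d\nu$. Then
\[
\cF(f)=\E\langle G(\omega,Z'),H(W+\sV_s^{1/2}Z')\rangle .
\]
We split $G=\bar G+(G-\bar G)$. For the first part, condition on $Z'$ and use $H\succeq0$ with Lemma \ref{lem:hess}(c). For the second part, use Lemma \ref{lem:hess}(a). This gives
\begin{equation}\label{eq:split}
|\cF(f)|\le\Gamma\,\E\|\bar G(Z')\|_s+\E\|G(\omega,Z')-\bar G(Z')\|_{\HS}.
\end{equation}

By \eqref{eq:short}, $|a_i|^2\le C\delta^22^{-j/4}$. Hence $\int|a_i|^2\,d\nu\le Cm^C\ve^{-2}2^{4j}$. For unit vectors $e_1,e_2$ we have
\[
|e_1^T\bar Ge_2|\le\sum_{i=1}^2\int|\Theta|\,(a_i\cdot e_i)^2\,d\nu .
\]
H\"older's inequality now yields
\[
\|\bar G(z)\|_s\le\sum_{i=1}^2\Bigl(\int|\Theta(z)|^{34}|a_i|^2\,d\nu\Bigr)^{1/34}\Bigl\|\int a_ia_i^T\,d\nu\Bigr\|_s^{33/34}.
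\]
We have $\frac4{34}+\frac{15}8\cdot\frac{33}{34}=\frac{31}{16}$. So \eqref{eq:dom}, \eqref{eq:Theta} and Jensen's inequality give
\[
\E\|\bar G(Z')\|_s\le Cm^C\ve^{-2}2^{31j/16}\vartheta .
\]
Next, Lemma \ref{lem:gibbs}(d), applied for each value of $Z'$, gives
\[
\E\|G-\bar G\|_{\HS}^2\le Cm\int\E[\Theta(Z')^2]\,|a_1|^2|a_2|^2\,d\nu\le Cm^C\kappa^2\ve^{-4}2^{7j/2}\vartheta^2 .
\]
Inserting the last two bounds into \eqref{eq:split} proves the first claim. For a free block we have $G=\bar G$, and Lemma \ref{lem:hess}(b) replaces Lemma \ref{lem:hess}(c).
\end{proof}

\subsection{Cancelling the third-order term}
Put $m_0=12/c_0$. Write $\sM_3=\sM'+\sM''$, where
\[
\sM'=\sum_{(j,m):\ m\le m_0j}\int v_1\otimes v_2\otimes v_3\,d\nu^3_{j,m}.
\]
By \eqref{eq:third}, $\|\sM'\|_{\HS}\le C\kappa$. Given a triple $(v_1,v_2,v_3)$ and independent uniform signs $\varsigma_1,\varsigma_2,\varsigma_3$, put
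\[
z=\varsigma_1\varsigma_2\varsigma_3(\varsigma_1v_1+\varsigma_2v_2+\varsigma_3v_3).
\]
Averaging over the signs gives $\E zz^T=\sum_iv_iv_i^T$, and $\E\,\mathsf S[z,z,z]=6\,\mathsf S[v_1,v_2,v_3]$ for every symmetric tensor $\mathsf S$. With $\varrho_j=\varrho_02^{j/64}$, define a finite measure $\Pi$ of bounded support by
\[
\int g\,d\Pi=\sum_{m\le m_0j}\varrho_j^{-3}\int\E g(\varrho_jz)\,d\nu^3_{j,m}.
\]
By \eqref{eq:mass}, we can fix the system constant $\varrho_0$ so large that
\[
\int xx^T\,d\Pi\preceq\sum_{m\le m_0j}\varrho_j^{-1}\sQ_{j,m}\preceq\mathrm I .
\]
Then $\mathsf D=\mathrm I-\frac12\int xx^T\,d\Pi\succeq\frac12\mathrm I$, and
\[
\cJ f=\tr(\mathsf D\nabla^2f)+\int[f(\cdot+x)-f-x\cdot\nabla f]\,\Pi(dx)
\]
is the generator of a L\'evy process. By Taylor's formula,
\begin{equation}\label{eq:gen}
\begin{gathered}
\cJ f=\Delta f+\langle\sM',\nabla^3f\rangle+\cR f,\\
\cR f=\sum_{m\le m_0j}\frac{\varrho_j}{24}\int\E\,\nabla^4f(\cdot+\tau\varrho_jz)[z,z,z,z]\,d\nu^3_{j,m},
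\end{gathered}
\end{equation}
where $\tau$ has density $4(1-\tau)^3$ on $[0,1]$. For small $\delta$, \eqref{eq:short} gives $|\sV^{-1/2}\varrho_jz|\le C\delta2^{j/64-j/8}\le1$. So the $(j,m)$ term of $\E\cR f(W)$ is $\varrho_j/24$ times a free $(j,m)$-block.

\subsection{Interpolation}
Put $t_*=4\ve^2$. Let $\cJ_t=\cJ$ for $t\le t_*$ and $\cJ_t=\Delta$ for $t>t_*$. Let $(X_t)$ be a process with independent increments and generator $\cJ_t$ at time $t$, and put $\xi_t=\int_0^te^{-a}\,dX_a$. For $h=u_1-u_2$ with $u_1,u_2\in\cU$, define
\[
f_0=\cG_{4\sV}h,\qquad f_t(x)=\E f_0(e^{-t}x+\xi_t).
\]
These functions are smooth, with bounded derivatives of every positive order. For $t\ne t_*$ they satisfy
\[
\partial_tf_t=\cJ_tf_t-x\cdot\nabla f_t .
\]

The vector $\xi_t$ has an independent Gaussian summand with covariance at least $\frac12(1-e^{-2t})\mathrm I$. Since $te^{-2t}/2\le\frac14(1-e^{-2t})$, we can write
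\begin{equation}\label{eq:rep}
f_t=\cG_{4\sV+t\mathrm I/2}\,h_t,\qquad h_t(x)=\E h(e^{-t}x+\xi'_t),
\end{equation}
where $\xi'_t$ has an independent Gaussian summand with covariance at least $\frac14(1-e^{-2t})\mathrm I$. For $t\ge t_*$, this covariance is at least $\ve^2\mathrm I$. The function $h_t$ is again a difference of two elements of $\cU$. So Lemma \ref{lem:block} applies to $f_t$, with $s=t/2$.

\begin{prop}\label{prop:flow}
Let $h=u_1-u_2$ with $u_1,u_2\in\cU$.
\begin{itemize}
\item[(a)] If $|\cG_{\ve^2\mathrm I}h|\le C$, then $|\E f_0(W)-\E f_{t_*}(Z)|\le C\ve+C\delta^{1/2}(\Gamma+\fD)$.
\item[(b)] If $|h|\le1$, then $|\E f_0(Z)-\E f_{t_*}(Z)|\le C\ve$.
\end{itemize}
\end{prop}

\begin{proof}
After time $t_*$ the flow is the standard Ornstein--Uhlenbeck semigroup, so $\E f_t(W)\to\E f_{t_*}(Z)$ as $t\to\infty$. By Proposition \ref{prop:expansion} and \eqref{eq:gen},
\begin{align*}
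\E f_0(W)-\E f_{t_*}(Z)&=\int_0^\infty\E[W\cdot\nabla f_t(W)-\cJ_tf_t(W)]\,dt\\
&=E_1+E_2-E_3+E_4+E_5,
\end{align*}
where
\begin{gather*}
E_1=\int_0^\infty\cF_5(f_t)\,dt,\qquad E_2=\int_0^{t_*}\langle\sM_4,\E\nabla^4f_t(W)\rangle\,dt,\\
E_3=\int_0^{t_*}\E\cR f_t(W)\,dt,\qquad E_4=\int_0^{t_*}\langle\sM'',\E\nabla^3f_t(W)\rangle\,dt,\\
E_5=\sum_{k=3}^4\int_{t_*}^\infty\langle\sM_k,\E\nabla^kf_t(W)\rangle\,dt .
\end{gather*}
We bound $E_1,\dots,E_4$ by Lemma \ref{lem:block}. Note that $\ve^{-2}r_j^2=\delta^24^{-j}$.

\smallskip\noindent\emph{Estimate on $E_1$.} We have $\int_0^\infty\min\{e^{-c_0m},(r_j/\sqrt t)^3\}\,dt=3e^{-c_0m/3}r_j^2$. Hence
\[
|E_1|\le C\delta^2(\Gamma+\kappa)\sum_{j,m}m^Ce^{-c_0m/3}2^{-j/16}\le C\delta^2(\Gamma+\kappa).
\]

\noindent\emph{Estimates on $E_2$ and $E_3$.} For $b>0$,
\[
\int_0^{t_*}\min\{b,r_j^2/t\}\,dt\le b^{1/64}\int_0^{t_*}(r_j^2/t)^{63/64}\,dt\le Cb^{1/64}r_j^2\,2^{j/32}\delta^{-1/32}.
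\]
We take $b=e^{-c_0m}$ for $E_2$. For $E_3$ we take $b=1$ and include the factor $\varrho_j$. This gives
\begin{align*}
|E_2|&\le C\delta(\Gamma+\kappa)\sum_{j,m}m^Ce^{-c_0m/64}2^{-j/32}\le C\delta(\Gamma+\kappa),\\
|E_3|&\le C\delta(\Gamma+\kappa)\sum_{m\le m_0j}m^C2^{-j/64}\le C\delta(\Gamma+\kappa).
\end{align*}

\noindent\emph{Estimate on $E_4$.} We have
\[
\int_0^{t_*}\min\{e^{-c_0m},r_j/\sqrt t\}\,dt\le e^{-c_0m/2}\kappa^{1/2}\int_0^{t_*}t^{-1/4}\,dt\le Ce^{-c_0m/2}\delta^{1/2}\ve^2 .
\]
Only pairs with $m>m_0j$ occur in $\sM''$, and these satisfy $e^{-c_0m/4}\le e^{-3j}$. Hence
\[
|E_4|\le C\delta^{1/2}(\Gamma+\kappa)\sum_{j,m}m^Ce^{-c_0m/4}4^je^{-3j}\le C\delta^{1/2}(\Gamma+\kappa).
\]

\noindent\emph{Estimate on $E_5$.} For $t\ge t_*$, the hypothesis of (a) and \eqref{eq:rep} give $|h_t|\le C$. So every translate of $C^{-1}\cG_{4\sV}h_t$ is admissible in the definition of $\fD$. By \eqref{eq:hermite},
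\[
|\langle\sM_k,\E\nabla^kf_t(W)-\E\nabla^kf_t(Z)\rangle|\le Ct^{-k/2}\|\sM_k\|_{\HS}\,\fD .
\]
Also $\E\nabla^kf_t(Z)=e^{-k(t-t_*)}\E\nabla^kf_{t_*}(Z)$ and $|f_{t_*}|\le C$. So \eqref{eq:hermite} with $s=1$ gives
\[
|\langle\sM_k,\E\nabla^kf_t(Z)\rangle|\le Ce^{-k(t-t_*)}\|\sM_k\|_{\HS}.
\]
Since $\|\sM_k\|_{\HS}\le C\kappa^{k-2}$ for $k=3,4$, integration in $t$ yields $|E_5|\le C\delta\fD+C\kappa$. This proves (a).

\smallskip
For (b), Stein's identity $\E[\Delta f(Z)-Z\cdot\nabla f(Z)]=0$ and \eqref{eq:gen} give
\[
\E f_{t_*}(Z)-\E f_0(Z)=\int_0^{t_*}\bigl(\langle\sM',\E\nabla^3f_t(Z)\rangle+\E\cR f_t(Z)\bigr)\,dt .
\]
Since $|f_t|\le1$, the first term of the integrand is $O(\kappa)$ by \eqref{eq:hermite}. The second term is treated like $E_3$, using the last assertion of Lemma \ref{lem:block}. It contributes $O(\ve)$.
\end{proof}

\subsection{Completing the proof of Theorem \ref{thm:main}}
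First let $u\in\cU$ and $h=\cG_{5\sV}u-u$, so that $f_0=\cG_{9\sV}u-\cG_{4\sV}u$. By Lemma \ref{lem:hess}(b) with $a=\ve$, the hypothesis of Proposition \ref{prop:flow}(a) holds. The same lemma with $a=e^{-t_*}$ gives $0\le\E f_{t_*}(Z)\le C\ve$. Taking the supremum over $u$, we obtain
\begin{equation}\label{eq:G}
\Gamma\le C\ve+C\delta^{1/2}(\Gamma+\fD).
\end{equation}

Next let $h=u_1-u_2$ with $u_1,u_2\in\cU$ and $|h|\le1$. By Lemma \ref{lem:hess}(b) and (c),
\[
|\E h(W)-\E f_0(W)|\le2\Gamma,\qquad|\E h(Z)-\E f_0(Z)|\le C\ve .
\]
Together with both parts of Proposition \ref{prop:flow}, this gives
\begin{equation}\label{eq:D}
\fD\le2\Gamma+C\ve+C\delta^{1/2}(\Gamma+\fD).
\end{equation}

Adding three times \eqref{eq:G} to \eqref{eq:D} yields
\[
\Gamma+\fD\le C\ve+C\delta^{1/2}(\Gamma+\fD).
\]
Now fix $\delta$ so small that $C\delta^{1/2}\le1/2$ here and the earlier smallness requirements hold. Since $\Gamma$ and $\fD$ are finite, we get $\fD\le C\ve$. By Lemma \ref{lem:reduce},
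\[
d_c(\cL(W_N),\cN_d)\le C\ve=C\delta^{-1}C_0L\sqrt{\tr\Sigma_N^{-1}} .\qquad\qed
\]

\appendix

\section{Proof of Theorem \ref{thm:lower}}\label{sec:lower}

The example has independent, skewed coordinates. For $\Sigma$ proportional to the identity, a lower bound of this kind is given in \cite[Theorem 1.5]{Zh26}. We treat a general spectrum by weighting the coordinates. In this appendix, $C$ and $c$ are absolute constants.

\subsection{The observables}
Equip $M=\{0,1,2\}^{\{0,1,\dots\}}$ with the metric $\sd(x,y)=2^{-\min\{k:\,x_k\ne y_k\}}$. The shift satisfies (UE:1--3) with $p=1$, $\Lambda=2$ and $\alpha=K=K'=1$. Let $\chi(x)=2$ if $x_0=0$, and $\chi(x)=-1$ otherwise. Then $\chi$ has mean $0$, variance $2$, third moment $2$ and H\"older norm $5$.

Let $(\lambda_i,e_i)$ be the eigenpairs of $\Sigma$, with the $e_i$ orthonormal. Put $n_i=\lceil13\lambda_i/L^2\rceil$, and let $N\ge\sum_in_i$. For each $i$, choose a separate set of $n_i$ times, and at those times take
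\[
\varphi_n=\sqrt{\lambda_i/(2n_i)}\;\chi\,e_i .
\]
At all other times take $\varphi_n=0$. Then \eqref{eq:obs} holds and $\Sigma_N=\Sigma$.

In the basis $(e_i)$, the coordinates $V_i$ of $W_N$ are independent, and $V_i$ is the normalized sum of $n_i$ independent copies of $\chi$. Put $b_i=n_i^{-1/2}$ and $b=(b_1,\dots,b_d)$. Since $b_i\ge c\min\{1,L\lambda_i^{-1/2}\}$, it suffices to show that $d_c\ge c\min\{1,|b|\}$.

\subsection{The convex sets}
Let $\phi$ and $\Phi$ be the univariate standard normal density and distribution function. Define $g$ by $g'(x)=\Phi(x-1)$ and $\E g(Z_1)=0$. Then $g$ is convex, its derivatives of positive order are bounded, $gg'''$ is bounded, and $\E g'''(Z_1)>0$.

Lindeberg's replacement argument gives, for every smooth $\psi$,
\begin{equation}\label{eq:lind}
|\E\psi(V_i)-\E\psi(Z_i)|\le Cb_i\sup|\psi'''| .
\end{equation}
Now carry out the same replacement for $g$, with Taylor's formula to fourth order. By the third-order estimate applied to $g'''$, the expectation of $g'''$ at each intermediate sum is $\E g'''(Z_1)+O(b_i)$. Hence
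\[
\E g(V_i)=\frac{b_i}{6\sqrt2}\,\E g'''(Z_1)+O(b_i^2).
\]
So there is an absolute constant $b_0\le1/2$ such that $cb_i\le\E g(V_i)\le Cb_i$ whenever $b_i\le b_0$.

If $b_i>b_0$ for some $i$, then $V_i$ takes at most $1+b_0^{-2}$ values. Some hyperplane then has probability at least $c$ under $\cL(W_N)$, and we are done. So assume that all $b_i\le b_0$. Discarding coordinates does not increase $d_c$. If $|b|>1$, we discard coordinates until $1/2\le|b|\le1$. We may therefore assume that $|b|\le1$.

Let $a_i=b_i/|b|$, and for a small constant $\eta\in(0,1)$ define the convex function
\[
F(x)=\eta\sum_ia_ig(x_i).
\]
The function $1-\Phi\circ F$ is an average of indicators of sublevel sets of $F$. Thus
\[
d_c(\cL(W_N),\cN_d)\ge\E\Phi(F(W_N))-\E\Phi(F(Z)).
\]

We replace $Z_i$ by $V_i$, one coordinate at a time. At step $i$, let $F_i$ be the contribution of the other coordinates to $F$. It is independent of $(V_i,Z_i)$, and $\E F_i^2\le C\eta^2(1+|b|^2)\le C$. Hence $\E\phi(F_i)\ge c$. Write
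\[
\Phi(F_i+\eta a_ig(x))=\Phi(F_i)+\eta a_i\phi(F_i)g(x)+\psi_i(x).
\]
The chain rule and the boundedness of $gg'''$ give $\sup|\psi_i'''|\le C\eta^2a_i^2$. By \eqref{eq:lind}, step $i$ therefore increases the expectation by at least $c\eta a_ib_i-C\eta^2a_i^2b_i$. Since $a_i\le1$ and $\sum_ia_ib_i=|b|$,
\[
d_c(\cL(W_N),\cN_d)\ge(c\eta-C\eta^2)|b| .
\]
Choosing $\eta$ small completes the proof.\qed

\end{document}
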